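\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\catA}{\mathcal{A}}
\newcommand{\catB}{\mathcal{B}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catG}{\mathcal{G}}
\newcommand{\catM}{\mathcal{M}}
\newcommand{\catN}{\mathcal{N}}
\newcommand{\catS}{\mathcal{S}}
\newcommand{\catX}{\mathcal{X}}
\newcommand{\catY}{\mathcal{Y}}
\newcommand{\catZ}{\mathcal{Z}}
\newcommand{\thS}{\mathbb{S}}
\newcommand{\thT}{\mathbb{T}}
\newcommand{\thU}{\mathbb{U}}
\newcommand{\thob}{\mathbb{O}}
\newcommand{\AU}{\mathbf{AU}}
\newcommand{\AUpres}[1]{\AU\langle #1 \rangle}
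\newcommand{\Con}{\mathfrak{Con}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}[2]{{#1\text{-}\mathbf{Mod}(#2)}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\List}{\mathsf{List}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Contexts and finitely presented arithmetic universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
  Vickers embedded his 2-category $\Con$ of contexts fully and faithfully in the dual of
  the 2-category of arithmetic universes (AUs) and strict AU-functors.
  The image is determined here, both up to equivalence and up to isomorphism.

  Every finitely presented AU, even one presented using equations between objects,
  is shown to be equivalent to the AU of a context.
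  Hence $\Con$ is dually biequivalent to the 2-category of all finitely presented AUs
  and all AU-functors.
  No algorithm can find the context from the presentation.
  Up to isomorphism, the AUs of contexts are exactly the finitely presented flexible AUs.

  The finite limits of $\Con$ are classified.
  It has all limits for a given finite weight iff tensoring with the objects of the weight
  preserves monomorphisms.
  An individual finite diagram has a universal cone iff it has a cone,
  and this is decidable by unification.
  The maps that can always be pulled back are, up to isomorphism, the extension maps.
\end{abstract}

\section{Introduction}\label{sec:Intro}
Arithmetic universes (AUs) were proposed in~\cite{TopCat} as a base-independent replacement
for Grothendieck toposes in their role as generalized spaces.
A formal setting for that programme was supplied by Vickers in~\cite{AUSk}.
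His theories are \emph{contexts}, finite sketches in which each universal construction
introduces a fresh node, so that there is no way to assert an equation between objects.
They form a 2-category $\Con$, all of whose cells are finite structures.
The main theorem of~\cite{AUSk} is that $\thT\mapsto\AUpres{\thT}$, taking a context
to the AU that it presents, is a full and faithful 2-functor
\[
  \AUpres{-}\colon\Con\to\AU_s^{op}\text{,}
\]
where $\AU_s$ has the strict AU-functors for its 1-cells.
It is also shown there that $\Con$ has finite pie limits and pullbacks of extension maps.
These are the properties of $\Con$ on which the later papers~\cite{AUTop,HV} rely.

This gives a finitary calculus for some of the finitely presented AUs,
and for some of the finite limits between their spaces of models.
The aim of the present paper is to say exactly which.
\begin{itemize}
\item
  Up to equivalence, contexts give \emph{all} the finitely presented AUs.
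\item
  Up to isomorphism, they give those whose objects can be parsed uniquely.
\item
  The weights for which $\Con$ has limits are characterized by a flatness condition,
  and they go strictly beyond the pie weights and the flexible weights.
\end{itemize}

\emph{Equivalence:}
Our principal result (Theorem~\ref{thm:equiv}) is that for every finitely presented AU $\catA$
there are a context $\thT$ and a strict AU-functor $\AUpres{\thT}\to\catA$
that is full, faithful and surjective on objects.
It follows (Corollary~\ref{cor:biequiv}) that $\Con$ is dually biequivalent to the 2-category
of finitely presented AUs and arbitrary AU-functors,
and that every strict AU-functor between finitely presented AUs is described,
up to equality, by a context map.

The obvious attempt at a proof is to replace each equation between objects by an isomorphism,
and this fails.
Once two opspans become equal, so do their canonical pullbacks and projections.
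This can force new equations between morphisms, and hence make further opspans equal.
Our way round the difficulty is to use sketches in which no two universals
have the same data, and to show that for those the strict and the non-strict universal
properties agree.
Finding such a sketch requires deciding equalities in $\catA$,
and we show that this non-effectivity cannot be removed:
there is no algorithm that takes a presentation of $\catA$ to a suitable $\thT$
(Theorem~\ref{thm:noalg}).

\emph{Isomorphism:}
We call an AU \emph{readable} if each object arises in at most one way as a canonical
construction, and the resulting parsing always terminates.
Theorem~\ref{thm:iso} says that an AU is isomorphic to some $\AUpres{\thT}$
iff it is finitely presented and readable,
iff it is finitely presented and flexible.
In particular, idempotents split in $\Con$.

\emph{Limits:}
Let $W$ be a finite weight, and $W_0$ the set-valued functor of its objects.
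Theorem~\ref{thm:weights} says that $\Con$ has all $W$-weighted limits
iff $-\otimes W_0$ preserves monomorphisms.
For a single diagram, Theorem~\ref{thm:unify} says that there is a universal cone
as soon as there is any cone,
and reduces the question to first-order unification.
Whether that cone is also universal for 2-cells is undecidable (Proposition~\ref{prop:undec}).
Finally, Theorem~\ref{thm:carrable} gives the converse to the result of~\cite{AUSk}
on pullbacks of extension maps.

\emph{Related work:}
Flexible algebras come from two-dimensional monad theory~\cite{BKP},
and Lack~\cite{Lack} identified them as cofibrant objects.
Bourke and Garner~\cite{BG} compare them with the algebras that are free at the level of objects.
Readability is a version of that freeness for AUs,
where objects are built out of morphisms as well as out of other objects.
The closest result that we know to Theorem~\ref{thm:iso} is in a different setting:
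Almeida~\cite{Almeida} characterizes the contextual categories presentable without
sort equations as those having a well-founded basis.
For a general clan, Frey~\cite{Frey} shows that the compact cofibrant models
are the \emph{retracts} of the representable ones;
part of the content of Theorem~\ref{thm:iso} is that for contexts no retracts are needed.
The compactness condition in Theorem~\ref{thm:equiv} is a form of the bicompactness of~\cite{DLO}.
Our condition on weights is flatness in the sense used for monoid acts~\cite{KKM},
which is much weaker than flatness in topos theory,
and the view of most general unifiers as coequalizers is that of~\cite{RB}.

\emph{Note on conventions:}
Unlike~\cite{AUSk}, we reason classically, with choice,
and we compose in \emph{applicational} order.
All AUs are small.
Numbered references to~\cite{AUSk} are to the arXiv version of August 2016.

\section{Arithmetic universes and contexts}\label{sec:AUs}
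An AU is a pretopos with parametrized list objects,
equipped with canonical choices of terminal and initial objects, pullbacks, pushouts
and list objects.
We write $\AU$ for the 2-category of AUs, AU-functors and natural transformations,
and $\AU_s$ for its restriction to the strict AU-functors.
\emph{Isomorphism} of AUs always refers to $\AU_s$, and \emph{equivalence} to $\AU$.

AUs and strict AU-functors are the models and homomorphisms of a finite quasiequational theory
\cite[Definitions~3 and~4]{AUSk}.
We shall use the standard consequences~\cite{PHLCC,AR}.
AUs can be presented by generators and relations, as term models.
Directed colimits in $\AU_s$ are calculated on the sets of objects and morphisms.
An AU $\catA$ is \emph{finitely presented} iff the set of strict AU-functors
$\catA\to\catX$, as a functor of $\catX$, preserves directed colimits;
and such an $\catA$ is countable.
Note that the relations may include equations between objects.

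\subsection{Data and solutions}\label{sec:Data}
\begin{definition}
  A \emph{datum} in an AU is of one of five \emph{kinds}.
  There is a single datum of terminal kind, and a single datum of initial kind.
  A datum of pullback, pushout or list kind is an opspan, a span or an object respectively.
  Its \emph{arguments} are the $0$, $0$, $3$, $3$ or $1$ objects that appear in it,
  in a fixed order.

  A \emph{solution} of a datum $d$ is an object, together with structure
  that gives it the corresponding universal property.
  The object of the canonical solution is the \emph{value} of $d$, written $[d]$.
\end{definition}

For a list object we regard $\varepsilon$ and $\cons$ as operations on generalized elements,
so that the notion of solution does not depend on a choice of terminal object or product.
The remaining operators of the theory of AUs are fillins and inverses,
and are determined by the canonical solutions.
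Hence \emph{to make a pretopos with parametrized list objects into an AU is just to choose
one solution for each datum, and the choices are independent of each other}.
An AU-functor preserves solutions, and a strict one preserves canonical solutions.
A full subcategory is a sub-AU iff it contains $[d]$ whenever it contains the arguments of $d$.

We shall need comma AUs (cf.~\cite{ArithInd}).
If $F,F'\colon\catA\to\catX$ are AU-functors,
then $F\downarrow F'$ is an AU whose two projections to $\catA$ are strict.
A datum in it is solved by taking the canonical solutions of its two projections.
There is then a \emph{unique} connecting morphism that commutes with their structure,
because $F'$ preserves limits and $F$ preserves colimits and list objects.
In particular, strict AU-functors into $\catX\downarrow\catX$ are the same as
natural transformations between strict AU-functors into $\catX$.
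This will repeatedly allow us to extend a universal property from 1-cells to 2-cells.

\subsection{Contexts}\label{sec:Contexts}
We recall what we need from~\cite{AUSk}.
A \emph{sketch} $\thS$ has nodes, edges, commutativities, and universals of the five kinds.
Each list universal comes with a terminal and a pullback universal for the domains of
$\varepsilon$ and $\cons$.
In a \emph{model}, each universal is interpreted as a datum together with a solution,
and the model is \emph{strict} if these solutions are all canonical.
We write $\Mod{\thS}{\catX}$ for the category of all models in $\catX$.
The strict models correspond to strict AU-functors $\AUpres{\thS}\to\catX$,
by applying the functor to a generic strict model $G$.

An \emph{extension} is a finite sequence of steps, each adjoining a \emph{primitive node},
a \emph{primitive edge}, a commutativity, or a universal with fresh subjects.
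A \emph{context} is an extension of the empty sketch.
Each extension $\thT\subset\thT'$ of contexts gives an \emph{extension map} $\thT'\to\thT$
in $\Con$.
We write $\thob$ for the context with a single node, and $\thT^{\to}$ for the context
of homomorphisms between models of $\thT$.

\begin{theorem}[Vickers]\label{thm:V}
  \begin{enumerate}
  \item
    \cite[Lemma~13]{AUSk}
    Let $\thT\subset\thT'$ be an extension of contexts, $M$ a strict model of $\thT$,
    and $M'$ a model of $\thT'$.
    Then every isomorphism $M\cong M'|\thT$ extends to an isomorphism $M''\cong M'$,
    where $M''$ is strict and $M''|\thT=M$.
    In particular, every model of a context is isomorphic to a strict one.
  \item
    \cite[Proposition~18, Theorem~50]{AUSk}
    $\AUpres{-}\colon\Con\to\AU_s^{op}$ is full and faithful on 1-cells and 2-cells.
    Every map $\thT_0\to\thT_1$ is represented by a sketch homomorphism from $\thT_1$
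    to an extension $\thT'_0$ of $\thT_0$ that has no new primitive nodes and
    induces an isomorphism $\AUpres{\thT_0}\cong\AUpres{\thT'_0}$.
  \item
    \cite[Theorem~41]{AUSk}
    Extension maps have 2-categorical pullbacks along all maps.
  \end{enumerate}
\end{theorem}

\begin{definition}
  A \emph{context AU} is an AU isomorphic to $\AUpres{\thT}$ for some context $\thT$.

  A \emph{simple attachment} is a strict AU-functor $\catC\to\catC'$ got by freely adjoining
  an object, or a morphism between two given objects,
  or an equation between two given \emph{parallel} morphisms.
  An \emph{attachment} is a finite composite of simple attachments and isomorphisms.
\end{definition}

\begin{lemma}\label{lem:attach}
  Every attachment $\AUpres{\thT}\to\catC'$ is isomorphic, under $\AUpres{\thT}$,
  to the functor induced by an extension $\thT\subset\thT'$.
  The new primitive nodes correspond to the objects adjoined.
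\end{lemma}
\begin{proof}
  It suffices to consider a simple attachment.
  For an object, adjoin a primitive node.
  A pair of objects, or a parallel pair of morphisms,
  is a strict model in $\AUpres{\thT}$ of an evident context.
  By Theorem~\ref{thm:V}~(2) it is named by a pair of nodes, or a parallel pair of edges,
  in an extension of $\thT$ that presents the same AU and has the same primitive nodes.
  Now adjoin a primitive edge or a commutativity.
\end{proof}

\section{Contexts up to isomorphism}\label{sec:Iso}
\subsection{Readable AUs}
\begin{definition}\label{def:readable}
  An object of an AU is \emph{primitive} if it is not the value of any datum.
  An AU $\catA$ is \emph{readable} if
  \begin{enumerate}
  \item
    $[d]=[d']$ implies that $d$ and $d'$ are of the same kind and are equal, and
  \item
    there is a \emph{rank} function $\rk\colon\ob\catA\to\mathbb{N}$ such that
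    $\rk X<\rk[d]$ whenever $X$ is an argument of $d$.
  \end{enumerate}
\end{definition}

Clearly a sub-AU of a readable AU is readable.

Let $\Sigma$ be the one-sorted signature with an operator for each kind,
of arities $0,0,3,3,1$.
Each object $X$ of a readable AU has a \emph{shape} $\sh(X)$,
a $\Sigma$-term whose variables are primitive objects.
A primitive object is its own shape,
and $\sh[d]$ is the operator for the kind of $d$ applied to the shapes of the arguments.
If $F$ is a strict AU-functor between readable AUs,
then $\sh(FX)$ is got from $\sh(X)$ by substituting $\sh(FY)$ for each variable $Y$.

For a set $V$, let $\nabla V$ be the category with objects $V$ and all hom-sets singletons.
In it every object solves every datum, in just one way.
Hence a $\Sigma$-algebra structure on $V$ makes $\nabla V$ into an AU,
which is readable if $V$ is a term algebra.
By recursion on rank, a strict AU-functor from a readable AU to $\nabla V$
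is the same as an assignment of elements of $V$ to the primitive objects.

\begin{definition}
  A \emph{surjective equivalence} is a strict AU-functor $p\colon\catX\to\catY$
  that is full, faithful and surjective on objects.
  An AU $\catA$ is \emph{flexible} if, for every such $p$, every strict $K\colon\catA\to\catY$
  has a strict \emph{lift} $\tilde{K}\colon\catA\to\catX$, with $p\tilde{K}=K$.
\end{definition}

\begin{lemma}\label{lem:lift}
  Let $\catA$ be readable, and let $p$ and $K$ be as above.
  Suppose that for each primitive object $X$ of $\catA$ we choose an object of $\catX$ over $KX$.
  Then there is a unique strict lift of $K$ with those values.
\end{lemma}
\begin{proof}
  As $p$ is full and faithful, any lift of $K$ on objects extends uniquely to a lift as a functor.
  It is strict iff $\tilde{K}[d]=[\tilde{K}d]$ for all $d$,
  for then the structure morphisms to be compared are parallel and have the same image under $p$.
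  The datum $\tilde{K}d$ depends only on the action of $\tilde{K}$ on the arguments of $d$.
  Hence, by readability, that equation defines $\tilde{K}$ by recursion on rank;
  and $p[\tilde{K}d]=[Kd]=K[d]$.
\end{proof}

\begin{proposition}\label{prop:readable}
  \begin{enumerate}
  \item
    An AU is readable iff it is flexible.
  \item
    If $\thT$ is a context then $\AUpres{\thT}$ is readable,
    and its primitive objects are in bijection with the primitive nodes of $\thT$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1)
  Lemma~\ref{lem:lift} shows that readable AUs are flexible.
  For the converse we use a tree construction in the style of~\cite{BKP}.
  Given $\catA$, define a set of trees and a function $p$ from it to $\ob\catA$, inductively.
  Each object $X$ gives a leaf, which $p$ takes to $X$.
  If $d$ is a datum with arguments $p(t_1),\ldots,p(t_n)$,
  then $(d;t_1,\ldots,t_n)$ is a tree, which $p$ takes to $[d]$.
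  Let $Q\catA$ be the category of trees, with $Q\catA(t,t')=\catA(pt,pt')$.
  Its data are precisely the tuples $(d;t_1,\ldots,t_n)$,
  and we take each tuple for its own value, with the structure of $[d]$.
  Then $Q\catA$ is a readable AU and $p$ is a surjective equivalence.
  If $\catA$ is flexible then $p$ has a strict section,
  so $\catA$ is isomorphic to a sub-AU of $Q\catA$.

  (2)
  A strict model of $\thT$ can be lifted along a surjective equivalence one step at a time,
  using surjectivity for primitive nodes, fullness for primitive edges,
  faithfulness for commutativities and strictness for universals.
  Hence $\AUpres{\thT}$ is flexible, and so readable.

  Let $V$ be the term algebra on the primitive nodes.
  There is a strict model of $\thT$ in $\nabla V$ that takes each primitive node to itself,
  and this shows that the primitive nodes give distinct primitive objects.
  Those objects and all the values together span a full sub-AU that contains the generic model.
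  It is therefore the whole of $\AUpres{\thT}$, and there are no other primitive objects.
\end{proof}

\subsection{Constructing a context}
We work in a little more generality than is needed at first,
for the sake of Section~\ref{sec:Limits}.
Add to the theory of AUs the three quasiequational axioms
\begin{gather*}
  \mathsf{P}_{u_1,u_2}=\mathsf{P}_{v_1,v_2}\vdash u_1=v_1\wedge u_2=v_2\text{,}\qquad
  \mathsf{Q}_{u_1,u_2}=\mathsf{Q}_{v_1,v_2}\vdash u_1=v_1\wedge u_2=v_2\text{,}\\
  \List(A)=\List(B)\vdash A=B\text{,}
\end{gather*}
where $\mathsf{P}$ and $\mathsf{Q}$ are the canonical pullback and pushout objects.
Let $\eta\colon\catA\to R\catA$ be the reflection of an AU into the models of the larger theory;
$R\catA$ is the model of that theory with the same presentation as $\catA$.

Readable AUs satisfy the new axioms.
Hence $R\catA\cong\catA$ if $\catA$ is readable,
and every strict AU-functor from $\catA$ to a readable AU factors uniquely through $\eta$.
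If there is any such functor then $R\catA$ is itself readable.
Indeed, the factorization gives it a rank function
and shows that data with the same value have the same kind,
and then the new axioms apply.

\begin{proposition}\label{prop:build}
  Let $\catA$ be a finitely presented AU for which $\catB=R\catA$ is readable.
  Let $\catC$ be a context AU, and $F\colon\catC\to\catB$ a strict AU-functor
  that takes primitive objects injectively to primitive objects.
  Then $F$ is an attachment.
\end{proposition}
\begin{proof}
  $\catB$ is countable and finitely generated.
  The values, the generating objects, and the domains and codomains of the generating morphisms
  together span a full sub-AU, which must be all of $\catB$.
  Hence $\catB$ has only finitely many primitive objects.
  By adjoining objects to $\catC$ we get an attachment $\catC\to\catC_0$,
  and an extension $F_0\colon\catC_0\to\catB$ of $F$ that is bijective on primitive objects.

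  Next we use a small object argument to make a chain of simple attachments
  $\catC_0\to\catC_1\to\cdots$, with compatible strict AU-functors $F_n\colon\catC_n\to\catB$.
  Each stage gives rise to tasks of two sorts.
  For objects $X,Y$ of $\catC_n$ and a morphism $u\colon F_nX\to F_nY$,
  we must adjoin a morphism $X\to Y$ and map it to $u$.
  For parallel morphisms with the same image under $F_n$, we must adjoin an equation.
  There are countably many tasks at each stage,
  so by dovetailing we can arrange that each is carried out at some later stage.
  Then the induced $F_\infty\colon\catC_\infty\to\catB$, on the colimit, is full and faithful.
  By Lemma~\ref{lem:attach} and Proposition~\ref{prop:readable},
  each $\catC_n$ is a context AU with the same primitive objects as $\catC_0$.
  Thus every object of $\catC_\infty$ is either a value or the image of
  a primitive object of $\catC_0$.

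  We show by induction on rank that each object $Z$ of $\catB$ has exactly one preimage
  under $F_\infty$.
  If $Z$ is primitive then no preimage is a value, and we use the bijectivity of $F_0$.
  Suppose $Z=[d]$.
  By induction, and because $F_\infty$ is full and faithful,
  there is a unique datum $d'$ with $F_\infty d'=d$, and $[d']$ is a preimage of $Z$.
  Any preimage must be a value $[d'']$.
  Then $F_\infty d''=d$ by readability, so $d''=d'$.
  Hence $F_\infty$ is an isomorphism, and $\catB=\colim\catC_n$.

  Since $\catA$ is finitely presented, $\eta$ factors through some $F_n$.
  Since $\catC_n$ is readable, the factorization has the form $\eta=F_ns\eta$
  for a strict $s\colon\catB\to\catC_n$, and so $F_ns=\id$.
  Thus $F_n$ is the coequalizer of $e=sF_n$ and the identity.
  Moreover, $e$ fixes every primitive object $X$.
  For $F_neX=F_nX$ is primitive, so $eX$ is primitive,
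  and $F_n$ is injective on primitive objects.

  Write $\catC_n\cong\AUpres{\thT}$,
  and let $u_1,\ldots,u_m$ be the primitive edges of $\thT$ in the order of their introduction.
  Let $q_i$ be the strict AU-functor out of $\catC_n$ that freely imposes the equations
  $e(u_k)=u_k$ for $k\leq i$.
  A strict model of a context is determined, step by step, by its primitive nodes and edges.
  Hence $q_{i-1}e$ and $q_{i-1}$ agree on everything introduced before $u_i$,
  and in particular on its domain and codomain.
  The $i$th equation is therefore between parallel morphisms, and each $q_i$ is an attachment.
  For the same reason $q_m$ is the coequalizer of $e$ and the identity.
  It follows that $F_n$ is an attachment, and then so is $F$.
\end{proof}

\begin{theorem}\label{thm:iso}
  The following are equivalent for an AU $\catA$.
  \begin{enumerate}
  \item $\catA\cong\AUpres{\thT}$ for some context $\thT$.
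  \item $\catA$ is finitely presented and flexible.
  \item $\catA$ is finitely presented and readable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  After Proposition~\ref{prop:readable}, only (3) $\Rightarrow$ (1) remains.
  Apply Proposition~\ref{prop:build} with $\catC$ the initial AU,
  which is presented by the empty context, and then Lemma~\ref{lem:attach}.
\end{proof}

Retracts of finitely presented flexible AUs are finitely presented and flexible, so we obtain --
\begin{corollary}
  Idempotents split in $\Con$.
\end{corollary}

\section{Contexts up to equivalence}\label{sec:Equiv}
A finitely presented AU need not be readable.
The one presented by the equation $0=1$ has no strict AU-functor to any context AU.
To reach all finitely presented AUs we must therefore admit non-strict functors.

\subsection{Separated sketches}
For a sketch $\thS$ with generic model $G$, and an AU $\catX$, consider the functor
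\begin{equation}\label{eq:eval}
  \AU(\AUpres{\thS},\catX)\to\Mod{\thS}{\catX}\text{,}\qquad F\mapsto FG\text{.}
\end{equation}

\begin{lemma}\label{lem:ff}
  The functor~\eqref{eq:eval} is full and faithful.
  If $\thS$ is a context then it is an equivalence,
  and so is the inclusion of $\AU_s(\AUpres{\thS},\catX)$ in $\AU(\AUpres{\thS},\catX)$.
\end{lemma}
\begin{proof}
  We use the uniqueness of connecting morphisms in Section~\ref{sec:Data}.
  It shows that a homomorphism $FG\to F'G$ is the same as a strict model of $\thS$ in
  $F\downarrow F'$ whose projections are both $G$.
  It also shows that a natural transformation $F\to F'$ is the same as a strict AU-functor
  $\AUpres{\thS}\to F\downarrow F'$ whose projections are both the identity.
  These correspond by the universal property of $\AUpres{\thS}$.
  The rest follows from Theorem~\ref{thm:V}~(1).
\end{proof}

\begin{definition}
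  A sketch is \emph{separated} if it has a model, not necessarily strict,
  in which distinct universals have distinct data.
\end{definition}

A separated sketch may assert equations between objects,
and then its models need not be isomorphic to strict ones.
Nonetheless, they all come from AU-functors.

\begin{proposition}\label{prop:sep}
  If $\thS$ is separated, then~\eqref{eq:eval} is an equivalence for every $\catX$.
\end{proposition}
\begin{proof}
  Let $N$, in $\catN$, be a model in which distinct universals have distinct data,
  and let $M$ be any model in $\catX$.
  Then $(N,M)$ is a model in $\catN\times\catX$,
  and in it too distinct universals have distinct data.
  We can therefore give the category $\catN\times\catX$ a new AU structure as follows.
  For the datum of a universal we choose the solution provided by $(N,M)$,
  and for every other datum we keep the old solution.

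  For the new structure $(N,M)$ is strict.
  (For a list universal, note that its terminal and pullback universals
  have also been made canonical.)
  It therefore extends to a strict AU-functor out of $\AUpres{\thS}$.
  The projection to $\catX$ is still an AU-functor,
  as that notion is independent of the canonical choices,
  and the composite $F$ has $FG=M$.
  Now use Lemma~\ref{lem:ff}.
\end{proof}

\begin{corollary}\label{cor:sep}
  If $\thS$ is a finite separated sketch, then $\AUpres{\thS}$ is equivalent to a context AU.
\end{corollary}
\begin{proof}
  We make a context AU $\catC$ that classifies the non-strict models of $\thS$
  (cf.~\cite[Section~4.3]{AUSk}).
  To the initial AU, attach an object for each node, a morphism for each edge,
  and equations for the identities and commutativities.
  For each universal there is then a comparison morphism between its subject node
  and the value of its datum,
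  which is invertible iff the universal is interpreted as a solution.
  Attach an inverse for each of these, treating the list universals last,
  when their terminals and products have become available.

  We obtain a model $M_0$ of $\thS$ in $\catC$ such that $F\mapsto FM_0$ is a bijection
  from strict AU-functors $\catC\to\catX$ to models of $\thS$ in $\catX$.
  Using $\catX\downarrow\catX$, it is an isomorphism of categories.
  By Lemma~\ref{lem:ff} and Proposition~\ref{prop:sep} we have equivalences
  \[
    \AU(\catC,\catX)\to\Mod{\thS}{\catX}\leftarrow\AU(\AUpres{\thS},\catX)\text{,}
  \]
  2-natural in $\catX\in\AU$.
  The bicategorical Yoneda lemma gives $\catC\simeq\AUpres{\thS}$.
\end{proof}

\subsection{The biequivalence}
The next lemma is the usual splitting of a pseudo-idempotent by a finite bicolimit.

\begin{lemma}\label{lem:retract}
  Let $\catC$ be a context AU, and suppose we have AU-functors
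  $s\colon\catA\to\catC$ and $r\colon\catC\to\catA$ with an isomorphism $\rho\colon rs\to\id$.
  Then $\catA$ is equivalent to a context AU.
\end{lemma}
\begin{proof}
  Put $e=sr$ and $\mu=s\rho r\colon ee\to e$.
  Let $\catS(\catX)$ be the category of pairs $(F,\theta)$,
  where $F\colon\catC\to\catX$ is an AU-functor and $\theta\colon Fe\to F$ is an isomorphism
  with $\theta e=F\mu$.
  Its morphisms are the natural transformations that commute with the $\theta$s.

  Since $\rho$ is invertible we have $\rho rs=rs\rho$,
  so $K\mapsto(Kr,K\rho r)$ defines a functor $\AU(\catA,\catX)\to\catS(\catX)$.
  It is faithful because $r$ is essentially surjective.
  It is full because a morphism $\alpha\colon Kr\to K'r$ of pairs equals $\beta r$, where
  $\beta=K'\rho\circ\alpha s\circ(K\rho)^{-1}$.
  It is essentially surjective because, for any pair $(F,\theta)$,
  $\theta$ is an isomorphism to it from $(Fe,F\mu)$, which is the image of $Fs$.

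  Now take $\catC=\AUpres{\thT}$, with generic model $G$.
  Let $j\colon\catC\to\catC_1$ be the attachment that freely adjoins
  an isomorphism of models $jeG\to jG$.
  By Lemma~\ref{lem:ff} this extends uniquely to a natural isomorphism $\theta_1\colon je\to j$.
  Let $\catC_2$ be got by further attaching equations to say that $\theta_1e$ and $j\mu$
  agree at each node of $\thT$.
  By Lemma~\ref{lem:ff} again, we get an object of $\catS(\catC_2)$,
  and it induces a bijection between strict AU-functors $\catC_2\to\catX$
  and pairs $(F,\theta)$ with $F$ strict.
  Using $\catX\downarrow\catX$, it is an isomorphism from $\AU_s(\catC_2,\catX)$
  to the full subcategory of those pairs.

  Both $\catC$ and $\catC_2$ are context AUs,
  so AU-functors out of them are isomorphic to strict ones.
  Hence we have equivalences
  $\AU(\catC_2,\catX)\to\catS(\catX)\leftarrow\AU(\catA,\catX)$,
  2-natural in $\catX\in\AU$, and so $\catA\simeq\catC_2$.
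\end{proof}

\begin{theorem}\label{thm:equiv}
  The following are equivalent for an AU $\catA$.
  \begin{enumerate}
  \item $\catA$ is equivalent to $\AUpres{\thT}$ for some context $\thT$.
  \item $\catA$ is equivalent to a finitely presented AU.
  \item For every directed diagram $(\catB_i)$ in $\AU_s$, the functor
    \[
      \colim_i\AU(\catA,\catB_i)\to\AU(\catA,\colim_i\catB_i)
    \]
    is an equivalence.
  \end{enumerate}
  If $\catA$ is itself finitely presented,
  then there is a surjective equivalence $\AUpres{\thT}\to\catA$ with $\thT$ a context.
\end{theorem}
\begin{proof}
  (1) $\Rightarrow$ (2) is trivial.
  For (1) $\Rightarrow$ (3), Lemma~\ref{lem:ff} allows us to replace $\AU(\catA,-)$
  by $\AU_s(\AUpres{\thT},-)$.
  This preserves directed colimits,
  because $\AUpres{\thT}$ and $\AUpres{\thT^{\to}}$ are finitely presented.

  For the converses, consider the \emph{underlying sketch} of $\catA$.
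  Its nodes, edges and commutativities are the objects, morphisms and commutative triangles
  of $\catA$, and it has one universal for each datum, specifying the canonical solution.
  Its strict models are exactly the strict AU-functors out of $\catA$.
  The operators of a sketch are unary, and each element generates a finite subsketch,
  so the underlying sketch is the directed union of its finite subsketches $\thS$.
  It follows that
  \[
    \catA\cong\colim_{\thS}\AUpres{\thS}\quad\text{in }\AU_s\text{.}
  \]
  Each $\thS$ is separated, by its inclusion in $\catA$.
  Hence each $\AUpres{\thS}$ is equivalent to a context AU, by Corollary~\ref{cor:sep}.

  If $\catA$ is finitely presented, then its identity functor factors through
  some $\AUpres{\thS}$.
  If it satisfies (3), then the same holds up to isomorphism.
  In either case Lemma~\ref{lem:retract} gives (1).

  Finally, let $\catA$ be finitely presented, and let $p\colon\catC\to\catA$
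  be an equivalence from a context AU.
  By Lemma~\ref{lem:ff} we may take $p$ to be strict.
  For each of the finitely many objects $X$ that are generators,
  or domains or codomains of generators,
  choose an isomorphism $X\cong pY$,
  and attach to $\catC$ a new object with an isomorphism to $Y$.
  The resulting $\catC\to\catC'$ is an equivalence,
  since it induces equivalences $\AU_s(\catC',\catX)\to\AU_s(\catC,\catX)$.
  The chosen isomorphisms extend $p$ to a strict $p'\colon\catC'\to\catA$,
  which is therefore an equivalence too.
  Its image is a full sub-AU containing the generators, so it is surjective on objects.
\end{proof}

\begin{corollary}\label{cor:biequiv}
  Let $\AU_{fp}$ be the full sub-2-category of $\AU$ on the finitely presented AUs.
  \begin{enumerate}
  \item
    $\AUpres{-}\colon\Con\to\AU_{fp}^{op}$ is a biequivalence.
  \item
    Let $\catA_0,\catA_1$ be finitely presented,
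    with surjective equivalences $p_i\colon\AUpres{\thT_i}\to\catA_i$
    as in Theorem~\ref{thm:equiv}.
    For every strict $F\colon\catA_1\to\catA_0$ there is a context map $H\colon\thT_0\to\thT_1$
    with $Fp_1=p_0\AUpres{H}$, and this equation determines $F$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (1)
  It is an equivalence on hom-categories by Theorem~\ref{thm:V}~(2) and Lemma~\ref{lem:ff},
  and surjective up to equivalence by Theorem~\ref{thm:equiv}.

  (2)
  Lift $Fp_1$ along $p_0$ and apply Theorem~\ref{thm:V}~(2).
  $F$ is determined because $p_1$ is surjective on objects and morphisms.
\end{proof}

\section{Limits in $\Con$}\label{sec:Limits}
As in~\cite{AUSk}, weighted limits are strict,
defined by isomorphisms of categories.
A weight $W\colon J\to\Cat$ is \emph{finite}~\cite{Kelly} if the 2-category $J$ has finitely
many objects, and its hom-categories and the categories $Wj$ are all finitely presentable.
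Then the underlying category $J_0$ is finite,
and so are the values of the functor $W_0=\ob W\colon J_0\to\Set$.
For a presheaf $P$ on $J_0$ we write the action on the right,
and $P\otimes W_0$ is the quotient of $\sum_j Pj\times W_0j$
by the relations $Xg\otimes x=X\otimes gx$.

A diagram $D\colon J\to\Con$ corresponds to a diagram $C\colon J^{op}\to\AU_s$,
with $C_j=\AUpres{Dj}$.
We write $Xg$ for $C(g)(X)$.
A \emph{cocone} with vertex $\catX$ is a 2-natural transformation $K\colon W\to\AU_s(C_{-},\catX)$,
and the cones over $D$ with vertex $\thU$ are the cocones with vertex $\AUpres{\thU}$.
A cocone consists of strict AU-functors $K_x\colon C_j\to\catX$ ($x\in W_0j$) such that
\begin{equation}\label{eq:cocone}
  K_x\circ C(g)=K_{gx}\qquad(g\colon j\to j')\text{,}
\end{equation}
together with natural transformations between them, subject to equations.
All this amounts to finitely many strict models and homomorphisms
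with finitely many equations.
Hence there is a universal cocone, whose vertex $W\ast C$ is finitely presented.
Using $\catX\downarrow\catX$, it is the weighted colimit in $\AU_s$.

\subsection{Weights}
\begin{theorem}\label{thm:weights}
  The following are equivalent for a finite weight $W$.
  \begin{enumerate}
  \item $\Con$ has all $W$-weighted limits.
  \item $\Con$ has all $W$-weighted limits, and $\AUpres{-}$ takes them to colimits in $\AU_s$.
  \item The functor $-\otimes W_0\colon[J_0^{op},\Set]\to\Set$ preserves monomorphisms.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (2) $\Rightarrow$ (1) is trivial.

  (3) $\Rightarrow$ (2):
  By Theorems~\ref{thm:V}~(2) and~\ref{thm:iso}, it suffices to show that $W\ast C$ is flexible.
  Let $p\colon\catX\to\catY$ be a surjective equivalence and $K$ a cocone with vertex $\catY$.
  We need only find strict lifts of the $K_x$ that satisfy~\eqref{eq:cocone},
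  since the natural transformations and their equations then lift uniquely.

  Let $\Pi$ be the disjoint union of the sets of primitive objects of the $C_j$.
  It is finite.
  Preorder it by putting $X'\leq X$ if $X'$ occurs in $\sh(Xg)$ for some $g$;
  this is transitive because shapes transform by substitution.
  Choose down-closed subsets $\emptyset=\Pi_0\subset\Pi_1\subset\cdots\subset\Pi_n=\Pi$
  such that each $\Pi_{i+1}\setminus\Pi_i$ is a single equivalence class.
  Let $O_ij$ be the set of objects of $C_j$ whose shapes have all their variables in $\Pi_i$.
  Then $O_i$ is a presheaf on $J_0$.
  Each $O_ij$ spans a full sub-AU of $C_j$,
  which is readable and whose primitive objects are those in $\Pi_i$.

  We claim that $B_i=O_i\cup\Pi_{i+1}$ is also a presheaf.
  Take $X\in\Pi_{i+1}\setminus\Pi_i$, and suppose $Xg\notin O_i$.
  Then $\sh(Xg)$ has a variable $X'$ equivalent to $X$,
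  and $X$ occurs in $\sh(X'h)$ for some $h$.
  If $Xg\neq X'$, then $X$ occurs at positive depth in $\sh(Xgh)$,
  and so at depth at least $m$ in $\sh(X(gh)^m)$, for every $m$.
  That is impossible, as the endomorphism $gh$ of $J_0$ has only finitely many powers.
  Hence $Xg=X'\in\Pi_{i+1}$, which proves the claim.

  We now construct the lifts on the sub-AUs $O_ij$, by induction on $i$.
  For $i=0$ there are no primitive objects,
  so by Lemma~\ref{lem:lift} the lifts exist uniquely, and~\eqref{eq:cocone} follows.
  Suppose we have lifts $\tilde{K}_x$ on $O_i$ satisfying~\eqref{eq:cocone}.
  They define a function $O_i\otimes W_0\to\ob\catX$, lifting $Z\otimes x\mapsto K_xZ$.
  By (3), the function $O_i\otimes W_0\to B_i\otimes W_0$ is injective.
  As $p$ is surjective on objects, we can extend our function to
  \[
    \lambda\colon B_i\otimes W_0\to\ob\catX\text{,}\qquad
    \text{with }p\lambda(Z\otimes x)=K_xZ\text{.}
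  \]
  Let $\tilde{K}'_x$ be the strict lift of $K_x$ on $O_{i+1}j$
  that takes each primitive $X$ to $\lambda(X\otimes x)$.
  By the uniqueness in Lemma~\ref{lem:lift} it extends $\tilde{K}_x$,
  so $\tilde{K}'_xZ=\lambda(Z\otimes x)$ for all $Z\in B_ij$.
  Hence, for $g\colon j\to j'$ and $X$ primitive in $O_{i+1}j'$,
  \[
    \tilde{K}'_x(Xg)=\lambda(Xg\otimes x)=\lambda(X\otimes gx)=\tilde{K}'_{gx}X\text{.}
  \]
  By uniqueness again, the $\tilde{K}'_x$ satisfy~\eqref{eq:cocone}.
  The case $i=n$ is what we wanted.

  (1) $\Rightarrow$ (3):
  Suppose we have presheaves $S\subseteq P$ and distinct elements $a,b\in S\otimes W_0$
  with the same image under $\iota\colon S\otimes W_0\to P\otimes W_0$.
  Only finitely many elements of $P$ are involved in witnessing that, and $J_0$ is finite,
  so we may assume $P$ is finite.
  We construct a diagram with no limit.

  For an AU $\catX$, let $\catM_j(\catX)$ be the following category.
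  An object is a pair $(A,Z)$, where $A\colon\nabla(Sj)\to\catX$ is a functor
  and $(Z_q)_{q\in Pj}$ is a family of initial objects, such that
  $Z_s=A_s\times 0$ (the canonical product) for $s\in Sj$.
  A morphism is just a natural transformation between the functors $A$.
  Then $\catM_j(\catX)\cong\AU_s(C_j,\catX)$, 2-naturally in $\catX\in\AU_s$,
  for a context AU $C_j$.
  To make it, attach to the initial AU the objects, morphisms and equations for $A$,
  and for each $q\in Pj\setminus Sj$ an object $Z_q$ with a morphism $Z_q\to 0$.
  (Such a morphism exists iff $Z_q$ is initial, and is then unique.
  The morphisms of $\catM_j(\catX)$ are dealt with using $\catX\downarrow\catX$.)

  Between any two functors into a category $\nabla V$ there is exactly one natural transformation.
  Hence $\nabla S$ is a 2-functor $J^{op}\to\Cat$,
  and precomposition makes $j\mapsto\catM_j(\catX)$ a 2-functor $J\to\Cat$.
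  By Yoneda and Theorem~\ref{thm:V}~(2), we get a diagram $D\colon J\to\Con$.

  Let $\catG$ be the weighted colimit $W\ast\nabla S$ in $\Cat$.
  As $\ob\colon\Cat\to\Set$ preserves products and colimits, $\ob\catG=S\otimes W_0$.
  A cocone with vertex $\catX$ is a functor $A\colon\catG\to\catX$,
  together with initial objects $Z_q$ ($q\in P\otimes W_0$) such that
  $Z_{\iota c}=A_c\times 0$ for all $c\in\ob\catG$.
  A modification is a natural transformation between the functors $A$.

  Suppose $D$ has a limit.
  In the limit cone we have $A_a\times 0=A_b\times 0$,
  and the vertex is readable, so $A_a=A_b$.
  Every modification between cones is got by whiskering the limit cone with a 2-cell,
  and so has equal components at $a$ and $b$.
  However, in the initial AU, let $A$ be constant at $1+1$
  and $Z$ constant at $(1+1)\times 0$.
  Let $\alpha_a$ be the automorphism that swaps the summands,
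  and let $\alpha_c$ be the identity for $c\neq a$.
  Conjugating $A$ by $\alpha$ gives a functor $A'$ with the same values on objects,
  and $\alpha$ is a modification $(A,Z)\to(A',Z)$.
  The initial AU is non-degenerate, so $\alpha_a\neq\alpha_b$, a contradiction.
\end{proof}

\begin{remark}
  For a pie weight, $W_0$ is a coproduct of representables~\cite{PR},
  so (3) holds and we recover~\cite[Theorem~47]{AUSk}.
  Flexible weights are retracts of pie weights~\cite{BKPS}, so $\Con$ has all finite flexible limits.
  Condition (3) also holds whenever $J_0$ is a groupoid,
  since subpresheaves are then complemented.
  Thus $\Con$ has strict fixed points for actions of finite groups,
  although for a non-trivial group the weight is not flexible.
\end{remark}

\begin{corollary}
  Let $J$ be a finite category.
  Then $\Con$ has all conical limits of shape $J$ iff every opspan in $J$
  can be completed to a commutative square.
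\end{corollary}
\begin{proof}
  Here $P\otimes W_0$ is the set of connected components of $P$.
  If the condition holds, then two elements are in the same component iff they have a common
  restriction, and this is unaffected by passing to a subpresheaf that contains them.
  If an opspan cannot be completed, then its two morphisms generate disjoint sieves,
  whose union is a disconnected subpresheaf of a connected one.
\end{proof}

\subsection{Individual diagrams}
Now let $W$ be any finite weight, and $D\colon J\to\Con$ a diagram.
We say that a cone is \emph{universal} if every cone factors through it uniquely,
with no condition on 2-cells.
Thus for ordinary diagrams we are discussing limits in the underlying category of $\Con$.

Take an unknown $\xi_{x,X}$ for each $x\in W_0j$ and each primitive node $X$ of $Dj$.
For $g\colon j\to j'$, $x\in W_0j$ and $X$ a primitive node of $Dj'$,
consider the equation between $\Sigma$-terms
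\begin{equation}\label{eq:unify}
  \xi_{gx,X}=\sh(Xg)[\xi_{x,Y}/Y]\text{,}
\end{equation}
where the substitution is for all the variables $Y$.

\begin{theorem}\label{thm:unify}
  The following are equivalent, and it is decidable whether they hold.
  \begin{enumerate}
  \item $D$ has a universal $W$-weighted cone.
  \item $D$ has a $W$-weighted cone.
  \item The finite system of equations~\eqref{eq:unify} has a unifier.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) $\Rightarrow$ (2) is trivial.
  Given a cone $K$, the terms $\sh(K_xX)$ give a unifier, so (2) $\Rightarrow$ (3).

  A unifier, with values in a term algebra $V$,
  defines strict AU-functors $C_j\to\nabla V$ satisfying~\eqref{eq:cocone}.
  These extend uniquely to a cocone,
  so we have a strict AU-functor from $W\ast C$ to the readable AU $\nabla V$.
  Hence $R(W\ast C)$ is readable.
  By Proposition~\ref{prop:build}, with $\catC$ initial, it is a context AU.
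  Every strict AU-functor from $W\ast C$ to a context AU factors uniquely through it,
  and this gives (1).

  The shapes $\sh(Xg)$ can be read off from the universals in a representative of $Dg$,
  and (3) is decided by Robinson's unification algorithm~\cite{Robinson}.
\end{proof}

\subsection{Extension maps}
A map $H$ is an \emph{isofibration} if, for every $\thU$,
the functor $\Con(\thU,H)$ lifts isomorphisms.

\begin{theorem}\label{thm:carrable}
  The following are equivalent for a map $H\colon\thT_1\to\thT_0$ in $\Con$.
  \begin{enumerate}
  \item $H$ is an isomorphism followed by an extension map.
  \item $H$ has 2-categorical pullbacks along all maps.
  \item Every opspan with $H$ as one leg can be completed to a commutative square.
  \item $H$ is an isofibration.
  \item $F=\AUpres{H}$ takes primitive objects injectively to primitive objects.
  \end{enumerate}
\end{theorem}
\begin{proof}
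  (1) $\Rightarrow$ (2) and (1) $\Rightarrow$ (4) are parts (3) and (1) of Theorem~\ref{thm:V},
  and (2) $\Rightarrow$ (3) is trivial.
  (5) $\Rightarrow$ (1) is Proposition~\ref{prop:build} with Lemma~\ref{lem:attach}.
  It remains to deduce (5) from either (3) or (4).

  Let $\catZ$ be the context AU freely generated by a morphism $1\to 0$.
  All its objects are initial, so it has the form $\nabla V$.
  Hence a strict $K\colon\AUpres{\thT_0}\to\catZ$ can be given arbitrary values
  on the primitive objects.
  For any such $K$ there are strict AU-functors $L$ and $K'$, into a readable AU, with $LK=K'F$.
  Under (3) this is immediate.
  Under (4), take any strict $K''\colon\AUpres{\thT_1}\to\catZ$,
  lift the unique isomorphism $K\cong K''F$, and let $L$ be the identity.

  Suppose $X$ is primitive and $FX$ is the value of a datum $d$.
  We can choose $KX$ to be one of $0$ and $1$ whose kind differs from that of $d$,
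  and then $LKX=K'FX$ contradicts readability.
  If $X\neq Y$ are primitive and $FX=FY$,
  then choosing $KX=0$ and $KY=1$ gives the same contradiction.
\end{proof}

\section{Effectivity}\label{sec:Effect}
Since $\Con$ is made of finite structures, one would like the context in
Theorem~\ref{thm:equiv} to be computable,
and one would like a decidable criterion for 2-categorical limits
to go with Theorem~\ref{thm:unify}.
We show that neither is possible.

Fix a finitely presented group $\Gamma$ with unsolvable word problem
(Novikov--Boone; see~\cite[Chapter~12]{Rotman}).
For each word $w$ we define a context $\thT_w$.
It has a node $X$, with edges and commutativities to describe an action of $\Gamma$;
a terminal $1$ and an initial $0$;
an edge $x\colon 1\to X$;
and a pullback of $x$ and $w\circ x$, with an edge from it to $0$.
If $w=1$ in $\Gamma$, then any AU with a model of $\thT_w$ is \emph{degenerate}, with $1\cong 0$.
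If $w\neq 1$, then $\Gamma$ acting on itself gives a model in a small AU of sets,
so $\AUpres{\thT_w}$ is non-degenerate.

\begin{theorem}\label{thm:noalg}
  There is no algorithm that, given a finite sketch $\thS$,
  produces a context $\thT$ with $\AUpres{\thT}\simeq\AUpres{\thS}$.
\end{theorem}
\begin{proof}
  Fix a word $t\neq 1$.
  For each word $w$, make a finite sketch $\thS_w$ from $\thT_t$ as follows.
  First add edges and commutativities to name the composite $w\colon X\to X$,
  and to express the unit laws for $w$ and $t$.
  Then add two pullback universals, both with the existing node $X$ as subject.
  One is for the opspan $(\id,w)$, with projections $(w,\id)$.
  The other is for the opspan $(\id,\id)$, with projections $(t,t)$.
  Both squares are pullbacks in every model of $\thT_t$,
  so reduction is an isomorphism $\Mod{\thS_w}{\catX}\cong\Mod{\thT_t}{\catX}$.

  If $w\neq 1$, then the model in sets shows that $\thS_w$ is separated.
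  By Proposition~\ref{prop:sep}, Lemma~\ref{lem:ff} and Yoneda,
  $\AUpres{\thS_w}\simeq\AUpres{\thT_t}$.
  If $w=1$, then in a \emph{strict} model the two new universals have the same datum,
  and hence the same projections.
  This forces $t$ to act as the identity, so $\AUpres{\thS_w}$ is degenerate.
  Thus $\AUpres{\thS_w}\simeq\AUpres{\thT_t}$ iff $w\neq 1$.

  On the other hand, for \emph{contexts} $\thT$ and $\thU$,
  the relation $\AUpres{\thT}\simeq\AUpres{\thU}$ is recursively enumerable.
  By Lemma~\ref{lem:ff} it is witnessed by a strict model of each context in the AU of the other,
  together with two isomorphisms of models.
  These are finitely many terms subject to finitely many equations,
  and the equations that hold in a term model are the provable ones.
  An algorithm as in the statement would therefore allow us to enumerate the words $w\neq 1$.
  As the words $w=1$ can also be enumerated, it would solve the word problem.
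\end{proof}

\begin{proposition}\label{prop:undec}
  It is undecidable whether a parallel pair of maps in $\Con$ has a 2-categorical equalizer.
\end{proposition}
\begin{proof}
  Let $A,B$ be the generic objects of $\thob^2$,
  and consider the two maps $\thT_w\times\thob^2\to\thob$ given by $A\times 0$ and $B\times 0$.
  By readability, a map equalizes them iff it makes $A=B$.
  Hence the universal cone is the diagonal $\thT_w\times\thob\to\thT_w\times\thob^2$,
  and this is the only candidate for a 2-categorical equalizer.

  A modification between two cones comprises a homomorphism of $\thT_w$-models
  and two morphisms $f,g\colon A\to A'$ with $f\times 0=g\times 0$, an equation that always holds.
  It comes from a 2-cell into $\thT_w\times\thob$ iff $f=g$.
  If $w=1$ then this is always so, as the AU of the vertex is degenerate.
  If $w\neq 1$ then it fails for the two injections $1\to 1+1$ in $\AUpres{\thT_w}$.
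  So the equalizer exists iff $w=1$.
\end{proof}

\section{Conclusion}\label{sec:Conc}
The ban on equations between objects, which gives contexts their good behaviour
with regard to strictness, turns out to cost nothing up to equivalence.
Every finitely presented AU is available in $\Con$,
and so is every AU-functor between two of them.
At the strict level the ban has an exact description as readability,
and this in turn determines which finite limits $\Con$ has.

There is a price in effectivity.
Our proofs are classical, and we do not claim that they can be carried out within the logic of AUs,
as the construction of $\Con$ can.
For Theorem~\ref{thm:equiv}, Theorem~\ref{thm:noalg} shows that no proof could supply an algorithm.
For Theorems~\ref{thm:iso} and~\ref{thm:weights} we know of no such obstruction,
and it would be useful to have predicative versions of them.

\begin{thebibliography}{BKPS89}

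\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y,
\emph{Locally presentable and accessible categories},
London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem[Alm26]{Almeida}
D.~Almeida,
\emph{A categorical model structure for generalized algebraic theories},
arXiv:2608.27667, 2026.

\bibitem[BG13]{BG}
J.~Bourke and R.~Garner,
\emph{On semiflexible, flexible and pie algebras},
J. Pure Appl. Algebra \textbf{217} (2013), 293--321.

\bibitem[BKP89]{BKP}
R.~Blackwell, G.~M. Kelly and A.~J. Power,
\emph{Two-dimensional monad theory},
J. Pure Appl. Algebra \textbf{59} (1989), 1--41.

\bibitem[BKPS89]{BKPS}
G.~J. Bird, G.~M. Kelly, A.~J. Power and R.~H. Street,
\emph{Flexible limits for 2-categories},
J. Pure Appl. Algebra \textbf{61} (1989), 1--27.

\bibitem[DLO22]{DLO}
I.~Di~Liberti and A.~Osmond,
\emph{Bi-accessible and bipresentable 2-categories},
arXiv:2203.07046, 2022.

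\bibitem[Fre23]{Frey}
J.~Frey,
\emph{Duality for clans: an extension of Gabriel--Ulmer duality},
arXiv:2308.11967, 2023.

\bibitem[HV18]{HV}
S.~Hazratpour and S.~Vickers,
\emph{Fibrations of AU-contexts beget fibrations of toposes},
arXiv:1808.08291, 2018.

\bibitem[Kel82]{Kelly}
G.~M. Kelly,
\emph{Structures defined by finite limits in the enriched context, I},
Cahiers Topologie G\'eom. Diff\'erentielle \textbf{23} (1982), 3--42.

\bibitem[KKM00]{KKM}
M.~Kilp, U.~Knauer and A.~V. Mikhalev,
\emph{Monoids, acts and categories},
de Gruyter, 2000.

\bibitem[Lac07]{Lack}
S.~Lack,
\emph{Homotopy-theoretic aspects of 2-monads},
J. Homotopy Relat. Struct. \textbf{2} (2007), 229--260.

\bibitem[MV12]{ArithInd}
M.~E. Maietti and S.~Vickers,
\emph{An induction principle for consequence in arithmetic universes},
J. Pure Appl. Algebra \textbf{216} (2012), 2049--2067.

\bibitem[PR91]{PR}
A.~J. Power and E.~Robinson,
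\emph{A characterization of pie limits},
Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 33--47.

\bibitem[PV07]{PHLCC}
E.~Palmgren and S.~Vickers,
\emph{Partial Horn logic and cartesian categories},
Ann. Pure Appl. Logic \textbf{145} (2007), 314--353.

\bibitem[RB88]{RB}
D.~E. Rydeheard and R.~M. Burstall,
\emph{Computational category theory},
Prentice Hall, 1988.

\bibitem[Rob65]{Robinson}
J.~A. Robinson,
\emph{A machine-oriented logic based on the resolution principle},
J. ACM \textbf{12} (1965), 23--41.

\bibitem[Rot95]{Rotman}
J.~J. Rotman,
\emph{An introduction to the theory of groups}, 4th ed.,
Springer, 1995.

\bibitem[Vic99]{TopCat}
S.~Vickers,
\emph{Topical categories of domains},
Math. Structures Comput. Sci. \textbf{9} (1999), 569--616.

\bibitem[Vic16]{AUSk}
S.~Vickers,
\emph{Sketches for arithmetic universes},
arXiv:1608.01559, 2016;
published in J. Log. Anal. \textbf{11} (2019), article FT4.

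\bibitem[Vic17]{AUTop}
S.~Vickers,
\emph{Arithmetic universes and classifying toposes},
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{58} (2017), 213--248.

\end{thebibliography}
\end{document}
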